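\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\poly}{\mathrm{poly}}

\title{Dynamic Edge Coloring with $\Delta+O(\Delta^{1-\mu})$ Colors\\ in Polylogarithmic Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study edge coloring in a graph that changes by edge insertions and deletions. The known algorithms for maintaining a $(1+\epsilon)\Delta$-edge coloring, where $\Delta$ is the maximum degree, have update times that grow polynomially in $1/\epsilon$ or faster. Bhattacharya, Costa, Panski and Solomon asked whether $\Delta+O(\Delta^{1-\mu})$ colors, for some constant $\mu>0$, can be maintained in polylogarithmic update time. They showed that this is possible in graphs of small arboricity.

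We show that it is possible in all simple graphs, for every constant $\mu<1/7$. We also show how to maintain a $(1+\epsilon)\Delta$-edge coloring in $O(\log^{13}(1/\epsilon))$ update time when $\Delta=\Omega(\epsilon^{-8}\log n)$, an exponential improvement in the dependence on $\epsilon$. Both algorithms adapt to the current value of $\Delta$. They are randomized, and their update times are expected and amortized, against an oblivious adversary.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices and maximum degree $\Delta$. A \emph{(proper) $c$-edge coloring} of $G$ is a map $\chi:E\to[c]$ under which edges with a common endpoint get different colors. At least $\Delta$ colors are needed. Vizing's theorem~\cite{Viz} says that $\Delta+1$ are enough, and such a coloring can be computed in near-linear time~\cite{ABBCSZ}. This paper is about how close to $\Delta$ we can stay when the graph keeps changing and each change must be handled in $\tilde O(1)$ time.\footnote{The notation $\tilde O(\cdot)$ suppresses factors polylogarithmic in $n$.}

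\medskip
\noindent\textbf{Dynamic Edge Coloring.}
A dynamic algorithm receives edge insertions and deletions one at a time, and must hold a proper coloring after each of them. With $2\Delta-1$ colors, $O(\log\Delta)$ time per update suffices~\cite{BCHN}. With $(1+\epsilon)\Delta$ colors, Duan, He and Zhang~\cite{DHZ} obtained $\poly(\log n,1/\epsilon)$ update time for $\Delta=\Omega(\log^2n/\epsilon^2)$, and Christiansen~\cite{Chr23} removed the condition on $\Delta$. Bhattacharya, Costa, Panski and Solomon~\cite{BCPSnibble} reached $O(\log^4(1/\epsilon)/\epsilon^9)$ expected update time for $\Delta\ge(\log n/\epsilon)^{\Theta(\log(1/\epsilon)/\epsilon)}$. Very recently, Ghaffari and Peng~\cite{GP} obtained $\poly(1/\epsilon)$ expected update time for all $\Delta\ge\epsilon^{-2}\poly\log(1/\epsilon)$. There are also slower algorithms that are deterministic~\cite{Chr24} or withstand an adaptive adversary~\cite{HMRST}.

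All of these $(1+\epsilon)\Delta$ bounds are at least polynomial in $1/\epsilon$. For $\epsilon=\Delta^{-\mu}$ they are therefore at least polynomial in $\Delta$. This led Bhattacharya, Costa, Panski and Solomon~\cite{BCPS}, and independently Christiansen, Rotenberg and Vlieghe~\cite{CRV}, to the following question.

\begin{framed}
\noindent Is there a constant $\mu>0$ for which $\Delta+O(\Delta^{1-\mu})$ colors can be maintained in $\tilde O(1)$ time per update?
\end{framed}

\noindent Both papers maintain $\Delta+O(\alpha)$ colors in $\tilde O(1)$ amortized time, where $\alpha$ is the arboricity. This settles the question when $\alpha=O(\Delta^{1-\mu})$. It does not help in regular graphs, for example, where $\alpha\ge\Delta/2$.

\subsection{Our Contribution}

We answer the question positively, with no assumption on the arboricity. Let $\Delta_t$ be the maximum degree after the $t$-th update. In both theorems below the adversary is oblivious, the coloring is explicit and always proper, and no bound on the degrees is given in advance.

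\begin{theorem}\label{thm:main}
For every constant $0<\mu<1/7$, there is a randomized dynamic edge coloring algorithm with $\tilde O(1)$ expected amortized update time such that, at each time $t$, with high probability all colors are at most $\Delta_t+O(\Delta_t^{1-\mu})$.
\end{theorem}

The same construction gives an update time that is independent of $n$ and $\Delta$, and only polylogarithmic in $1/\epsilon$.

\begin{theorem}\label{thm:eps}
For every $1/n\le\epsilon\le1/2$, there is a randomized dynamic edge coloring algorithm with $O(\log^{13}(1/\epsilon))$ expected amortized update time such that, at each time $t$, with high probability all colors are at most $(1+\epsilon)\Delta_t+O(\epsilon^{-7}\log n)$.
\end{theorem}

After rescaling $\epsilon$, Theorem~\ref{thm:eps} gives $(1+\epsilon)\Delta_t$ colors whenever $\Delta_t\ge C\epsilon^{-8}\log n$, for a suitable constant $C$. In this range it improves the $\poly(1/\epsilon)$ update times of~\cite{BCPSnibble,GP} exponentially. Those algorithms do not need amortization, and that of~\cite{GP} also covers smaller degrees.

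There are two obstacles to an update time below $1/\epsilon$. First, Chang et al.~\cite{CHLPU} construct partial $(1+\epsilon)\Delta$-colorings that cannot be extended to one more edge without recoloring $\Omega(\epsilon^{-1}\log(\epsilon n))$ edges. So a procedure that extends arbitrary colorings cannot always be fast. Second, in \emph{multigraphs}, every algorithm needs $\Omega(1/\epsilon)$ recolorings per update, even with amortization (Appendix~\ref{app:multi}). Our algorithm maintains a coloring with a special structure, and it relies on the graph being simple.

\subsection{Our Techniques}

Suppose that $G$ is bipartite and nearly $\Delta$-regular, and that $\Delta$ is a large fixed power of $1/\epsilon$. Deletions leave the free colors of a vertex scattered over the palette. A color that is free at one endpoint of a new edge is then free at the other with probability about $\epsilon$, so a search for a common free color takes about $1/\epsilon$ steps. We avoid this search by combining three ideas.

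\medskip
\noindent\textbf{Pages.}
Let $k\approx1/\epsilon$. Each vertex divides its edges among $k$ \emph{pages} of equal capacity, and we arrange the palette as a $k\times k$ grid of \emph{cells}. The pages of a left vertex are mapped to the rows by a random cyclic shift, and the pages of a right vertex are mapped to the columns in the same way. An edge takes its color from the cell where its two pages meet. Different pages of a vertex never compete for a color, so each page behaves like a separate vertex. In particular, we can discard a page and build a new one in its place.

\medskip
\noindent\textbf{Levels.}
Each edge gets a random direction and a random level in $[L]$, where the levels shrink geometrically by a factor $q=\poly\log(1/\epsilon)$ and $q^L\approx1/\epsilon$. A page of level $i$ holds incoming edges of level $i$ and outgoing edges of level $i+1$. We impose one rule.

\begin{framed}
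\noindent A page receives all of its incoming edges at the moment it is built. Room that opens up later can only be filled by outgoing edges.
\end{framed}

\noindent Incoming edges wait in a small buffer until there are enough of them to fill almost a whole page. We then discard the page with the fewest incoming edges and build a new one from the buffer. The outgoing edges of the discarded page are evicted and must be placed again.

As in the algorithm of~\cite{BCPS}, evictions travel through the levels in one direction. Since $L$ is not a constant, we cannot afford to double the number of evictions at each level. But new pages are almost full, so a placement at level $i$ causes only $1+O(1/L)$ placements at level $i+1$ on average. An update thus causes $O(L)$ placements in total. None of these decisions looks at the colors.

\medskip
\noindent\textbf{Coloring a New Page.}
Each cell now sees an online problem in which nodes arrive with their incoming edges, and edges may later disappear. For bipartite graphs with one-sided arrivals and no deletions, Blikstad, Svensson, Vintan and Wajc~\cite{BSVW} color an arriving node so that each new edge gets an exactly uniform free color of its old endpoint. We use their rule. Their analysis rests on a negative correlation invariant for insertions. We need a different one, since our colors are released and reused indefinitely and each arriving node later serves as an old endpoint. We show that errors do not accumulate over time at all. They grow only from one level to the next, by a factor slightly larger than $q$. The total growth is $\poly(1/\epsilon)$, which is affordable since the initial error is $\Delta^{-\Omega(1)}$.

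\subsubsection{Handling large and changing degrees}

The algorithm above needs a fixed degree bound $d$, takes $\poly\log d$ time per update, and leaves each edge uncolored with a small probability. To get our theorems, we split the edges randomly into classes of bounded degree and run an independent copy on each class. The number of classes available to an edge follows the degrees of its endpoints. By independence, few edges at each vertex remain uncolored, and we color these greedily from a reserve.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes the model and lists the tools that we use. Section~\ref{sec:warmup} solves the online problem that arises inside a cell. Section~\ref{sec:pages} uses pages and levels to maintain a partial coloring under a fixed degree bound. Section~\ref{sec:full} proves Theorems~\ref{thm:main} and~\ref{thm:eps}. Data structures are described in Appendix~\ref{app:ds}.

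\section{Preliminaries}\label{sec:prelim}

\subsection{The Dynamic Setting}

The graph $G$ has a fixed set of $n$ vertices, starts with no edges, and is simple at all times. We assume that $n$ is larger than a suitable constant. The adversary is \emph{oblivious}: the update sequence does not depend on the random choices of the algorithm. An edge that is deleted and inserted again is treated as a new edge.

An algorithm has \emph{expected amortized update time} $U$ if it handles any $T$ updates in expected time $O(TU)$. We work on a word RAM with hashing, and allow $\tilde O(n)$ preprocessing time. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$, for a constant $c$ of our choice. A bound that holds w.h.p.\ at each time thus holds w.h.p.\ throughout any sequence of polynomial length.

\subsection{Notation}

We write $[c]=\{1,\dots,c\}$, and $\log$ has base $2$. A \emph{partial} coloring may leave some edges uncolored, and is proper on the rest. A directed edge $(x,y)$ has \emph{tail} $x$ and \emph{head} $y$. We say \emph{vertices} and \emph{edges} for the input graph, and \emph{nodes} and \emph{arcs} for the auxiliary directed graphs.

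\subsection{Standard Tools}

If $X$ is a sum of independent $[0,1]$-valued random variables, $\E X\le m$ and $0<\delta\le1$, the Chernoff bound gives
\begin{equation}\label{eq:chernoff}
\Pr[X\ge(1+\delta)m]\le\exp(-\delta^2m/3).
\end{equation}

\begin{proposition}[Negative association~\cite{DR}]\label{prop:na}
Throw balls into bins independently, each ball with its own distribution. For each bin $j$, let $f_j$ be a nonnegative, nondecreasing function of the set of balls in that bin. Then $\E\prod_jf_j\le\prod_j\E f_j$.
\end{proposition}

\begin{proposition}[Euler partition~\cite{Gab}]\label{prop:euler}
The edges of a bipartite multigraph can be split into two parts in linear time, so that every vertex of degree $r$ has degree $\lfloor r/2\rfloor$ or $\lceil r/2\rceil$ in each part.
\end{proposition}

We need the next result only for polylogarithmic degrees in Theorem~\ref{thm:main}.

\begin{proposition}[\cite{Chr23}]\label{prop:chr}
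For every $0<\epsilon<1$, there is a dynamic algorithm that maintains a $\lceil(1+\epsilon)\Delta_t\rceil$-edge coloring, where $\Delta_t$ is the current maximum degree, and takes $\poly(\log n,1/\epsilon)$ time per update w.h.p.\footnote{The bound also holds in expectation if we rebuild the structure whenever an update exceeds it.}
\end{proposition}

\section{A Warmup Algorithm (for Node Arrivals)}\label{sec:warmup}

In this section, fix integers $b\ge2$ and $L\ge1$, and reals $0<\gamma\le\eta\le1/2$. We color with the palette $[b]$, and the updates have the following restricted form.

\begin{definition}\label{def:schedule}
A \emph{schedule} is a fixed finite sequence of operations on a directed graph that is initially empty. There are two kinds of operations.
\begin{itemize}
\item \emph{Arrival.} A new node $y$ appears with a level $i\in\{0,\dots,L\}$ and a set $\In(y)$ of at most $(1-\eta)b$ new arcs with head $y$. Their tails are distinct existing nodes of level $i-1$.
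\item \emph{Removal.} An arc disappears.
\end{itemize}
At all times, every node is incident on at most $(1-\gamma)b$ arcs.
\end{definition}

The set $\In(y)$ always denotes the arcs that arrived with $y$, including those removed since. It is empty if $y$ has level $0$.

\subsection{Algorithm Description}

Each node $x$ keeps a \emph{pool} $P_x\subseteq[b]$ of free colors. An arc $e=(x,y)$ holds a \emph{tail color} $\chi^-(e)$, taken out of $P_x$, and a \emph{head color} $\chi^+(e)$, taken out of $P_y$. When $e$ is removed, it returns these colors to their pools. Arrivals are handled by Algorithm~\ref{alg:arrive}, where $R$ is the least power of two with $R\ge72\eta^{-2}\ln b$. It is a sampling-based implementation of the rule of~\cite{BSVW}, and its failure branch also follows that paper.

\begin{algorithm}[ht]
\DontPrintSemicolon
For each $e=(x,y)\in\In(y)$, draw $R$ independent uniform \emph{candidates} from $P_x$\;
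\eIf{no color was drawn more than $R$ times in total}{
 Form a bipartite multigraph $H$ between $\In(y)$ and $[b]$, with one edge per candidate\;
 Repeat $\log R$ times: split $H$ by Proposition~\ref{prop:euler} and keep a uniformly random part\;
 For each $e\in\In(y)$, set $\chi^-(e)$ and $\chi^+(e)$ to the neighbor of $e$ in $H$\;
}{
 Declare that $y$ \emph{fails}\;
 For each $e\in\In(y)$ independently, set $\chi^-(e)$ to a uniformly random candidate of $e$\;
 Give the arcs of $\In(y)$ arbitrary distinct head colors\;
}
Remove each $\chi^-(e)$ from the pool of the tail of $e$, and set $P_y\leftarrow[b]\setminus\chi^+(\In(y))$\;
\caption{\textsc{Arrive}$(y)$}\label{alg:arrive}
\end{algorithm}

In $H$, each arc starts with degree exactly $R$ and each color with degree at most $R$. So the halving ends with a matching that covers $\In(y)$. An arc whose head fails is reported as uncolored. Any other arc gets the color $\chi^-(e)=\chi^+(e)$. The colors held at a node are distinct, so this partial coloring is proper. Our goal in this section is the following guarantee, which does not depend on the length of the schedule or the number of nodes.

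\begin{theorem}\label{thm:warmup}
Let $\sigma=1/(\gamma\sqrt b)$ and $\xi=2\exp(-1/(16\eta))$, and suppose that
\begin{equation}\label{eq:cond}
(3/\eta)^L\sigma\le\eta/2.
\end{equation}
On any schedule, each fixed node fails with probability at most $(3b)^L\xi+b^{-2}$. The algorithm takes $O(\eta^{-2}\log b)$ expected amortized time per arc.
\end{theorem}

\subsection{Analysis of the Warmup Algorithm}

We first study one arrival. Part (2) of the next lemma is our substitute for independence. It has the same form as the inequality of Carlen, Lieb and Loss for random permutations~\cite{CLL}.

\begin{lemma}\label{lem:round}
Condition on the history before the arrival of $y$. Fix a color $z$, and for $e\in\In(y)$ let $I_e$ indicate that $\chi^-(e)=z$. Then:
\begin{enumerate}
\item for each $e=(x,y)\in\In(y)$, the color $\chi^-(e)$ is uniform in $P_x$; and
\item for all functions $f_e:\{0,1\}\to(0,\infty)$, we have
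$\E\prod_e\sqrt{f_e(I_e)}\le\prod_e\sqrt{\E f_e(I_e)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition also on the candidates, and write $\E'$ for the resulting expectation. In both branches, each candidate of $e$ is selected with probability $1/R$. This proves (1). It also shows that $\E'I_e=r_e$, where $r_e$ is the fraction of the candidates of $e$ that equal $z$.

Let $s_e=f_e(1)/f_e(0)-1$, and let $S$ be either $\{e:s_e\ge0\}$ or $\{e:s_e<0\}$. We claim that
\[
\E'\prod_{e\in S}f_e(I_e)\le\prod_{e\in S}f_e(0)(1+r_es_e).
\]
If $y$ fails, the $I_e$ are independent and equality holds. Otherwise, at most one $I_e$ equals $1$, so the left side is $(1+\sum_{e\in S}r_es_e)\prod_{e\in S}f_e(0)$. The numbers $r_es_e$ with $e\in S$ have the same sign and are at least $-1$. Hence $1+\sum_{S}r_es_e\le\prod_S(1+r_es_e)$, and the claim follows.

Applying the Cauchy--Schwarz inequality to the products over the two sets, we get
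\[
\E'\prod_e\sqrt{f_e(I_e)}\le\prod_e\sqrt{f_e(0)(1+r_es_e)}.
\]
Now average over the candidates. The $r_e$ are independent and $\E[f_e(0)(1+r_es_e)]=\E f_e(I_e)$, so Jensen's inequality gives (2).
\end{proof}

\noindent\textbf{Following One Color.}
Let $\F_t$ denote the history of the first $t$ operations, and let $\tau_x$ be the time just before node $x$ arrives. The size of $P_x$ is $b$ minus the degree of $x$. It is therefore determined by the schedule, and is at least $\gamma b$.

Once $x$ has arrived, each color $z$ has a \emph{position} at $x$: either the pool, or the arc that has taken $z$ out of $P_x$. When that arc is removed, $z$ returns to the pool. When an arc with tail $x$ is created and $z$ is in the pool, $z$ moves to the new arc with probability $1/|P_x|$. By Lemma~\ref{lem:round}(1), this is true whatever the history. We obtain the following \emph{Markov property}.

\begin{quote}
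For $t>\tau_x$, the distribution of the future positions of $z$ at $x$, given $\F_t$, depends only on the position of $z$ at $x$ at time $t$. The transition probabilities are fixed by the schedule and are the same for all colors.
\end{quote}

For an arc $e=(x,y)$ and a color $z$, define
\[
W_e(z)=\frac{b}{|P_x|}\cdot\mathbf 1[z\in P_x]\quad\text{(evaluated at time $\tau_y$)},
\qquad
m_e(z)=\E[W_e(z)\mid\F_{\tau_x}].
\]
Thus $0\le W_e(z)\le1/\gamma$, and given $\F_{\tau_y}$, the arc $e$ gets tail color $z$ with probability $W_e(z)/b$. The number $m_e(z)$ is the forecast of $W_e(z)$ made just before the \emph{tail} of $e$ arrives.

Let $\delta_i=(3/\eta)^i\sigma$. By~\eqref{eq:cond}, we have $1/b\le\sigma\le\delta_i\le\eta/2$ for $0\le i\le L$.

\begin{definition}
An arc $e$ whose tail has level $i$ is \emph{good} if $|m_e(z)-1|\le\delta_i$ for all colors $z$. A node $x$ is \emph{safe} if $\sum_{f\in\In(x)}W_f(z)\le(1-\eta/2)b$ for all colors $z$. A \emph{test} at $x$ is a deterministic real vector $(c_f)_{f\in\In(x)}$ with $|c_f|\le1/(\gamma b)$ for all $f$, and $\sum_f|c_f|\le1/\eta$.
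\end{definition}

Note that $\F_{\tau_x}$ determines whether $x$ is safe, and also whether any given arc with tail $x$ is good.

\begin{lemma}\label{lem:safe}
If $x$ is safe, then $\Pr[x\text{ fails}\mid\F_{\tau_x}]\le b^{-2}$.
\end{lemma}

\begin{proof}
The number of times that a given color is drawn is a sum of independent indicators, with mean at most $(1-\eta/2)R$. By~\eqref{eq:chernoff} with $\delta=\eta/2$, it exceeds $R$ with probability at most $\exp(-\eta^2R/24)\le b^{-3}$. Take a union bound over the colors.
\end{proof}

The next lemma shows that a single test at $x$ summarizes the whole life of $x$, however long it is.

\begin{lemma}\label{lem:linear}
For each arc $e=(x,y)$, there is a test $(c_f)$ at $x$ such that, whenever $x$ is safe, every color $z$ satisfies
\[
|m_e(z)-1|\le\Big|\sum_{f\in\In(x)}c_f\,(W_f(z)-1)\Big|+\frac1{\eta b}.
\]
\end{lemma}

\begin{proof}
Let $p\ge\gamma b$ be the size of $P_x$ at time $\tau_y$. For $f\in\In(x)$, let $g_f$ be the probability that a color whose position is $f$ just after $x$ arrives is in $P_x$ at time $\tau_y$. Define $g_0$ in the same way for a color that starts in the pool. By the Markov property, these numbers depend only on the schedule. Exactly one color starts at each $f\in\In(x)$, so summing over all colors gives
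\begin{equation}\label{eq:count}
\sum_{f\in\In(x)}g_f+(b-|\In(x)|)\,g_0=p.
\end{equation}
In particular, $\sum_fg_f\le p$ and $g_0\le p/(\eta b)$. Set $c_f=(g_f-g_0)/p$. Then $|c_f|\le1/p\le1/(\gamma b)$, and $\sum_f|c_f|\le1+(1-\eta)/\eta=1/\eta$. So $(c_f)$ is a test.

Let $\nu_f=\Pr[\chi^+(f)=z\mid\F_{\tau_x}]$. Conditioning on the starting position of $z$, and then using~\eqref{eq:count}, we get
\[
m_e(z)=\frac bp\Big(g_0+\sum_f(g_f-g_0)\nu_f\Big)=1+\sum_fc_f\,(b\nu_f-1).
\]
The colors $\chi^+(f)$ and $\chi^-(f)$ agree unless $x$ fails. If $x$ is safe, Lemma~\ref{lem:safe} therefore gives $|\nu_f-W_f(z)/b|\le b^{-2}$. Replacing each $b\nu_f$ by $W_f(z)$ changes the last sum by at most $1/(\eta b)$.
\end{proof}

We now show that tests are concentrated.

\begin{lemma}\label{lem:conc}
Let $y$ be a node of level $i\ge1$, let $(c_e)$ be a test at $y$, and let $z$ be a color. The probability that all arcs of $\In(y)$ are good and
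\[
\Big|\sum_{e\in\In(y)}c_e\,(W_e(z)-1)\Big|>\frac{\delta_{i-1}+\sigma}{\eta}
\]
is at most $\xi$.
\end{lemma}

\begin{proof}
We omit $z$ from the notation. Since $(-c_e)$ is also a test, it is enough to bound the upper tail by $\xi/2$. Let $\theta=1/(8\sigma)$. For $e\in\In(y)$, let $x_e$ be its tail, write $\tau_e=\tau_{x_e}$, and define
\[
Z_e(t)=\E[\exp(2\theta c_eW_e)\mid\F_t],
\qquad
M_e(t)=\begin{cases}Z_e(t)/Z_e(\tau_e)&\text{if $t>\tau_e$ and $e$ is good,}\\1&\text{otherwise.}\end{cases}
\]
Each $M_e$ is a positive martingale, because $\F_{\tau_e}$ determines whether $e$ is good. By the Markov property, for $\tau_e<t\le\tau_y$ the value $Z_e(t)$ is a fixed function of the position of $z$ at $x_e$ at time $t$.

We claim that $M(t)=\prod_e\sqrt{M_e(t)}$ is a supermartingale for $0\le t\le\tau_y$. Condition on $\F_t$, and consider operation $t+1$.
\begin{itemize}
\item Suppose that it is the arrival of a node of level $i$. If no new arc has tail $x_e$, then $M_e$ does not change. Otherwise, $M_e(t+1)$ is a positive function of the indicator that the new arc with tail $x_e$ gets tail color $z$. The nodes $x_e$ are distinct, so these indicators belong to distinct arcs. Lemma~\ref{lem:round}(2) gives $\E M(t+1)\le\prod_e\sqrt{\E M_e(t+1)}=M(t)$.
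\item In any other operation, the positions at the existing nodes of level $i-1$ change deterministically, if at all. Their martingales therefore do not change. At most one factor of $M$ changes, namely when the operation is the arrival of some $x_e$. Jensen's inequality gives $\E M(t+1)\le M(t)$.
\end{itemize}
This proves the claim, so $\E M(\tau_y)\le M(0)=1$.

Next, let $u=2\theta c_eW_e$. Since $|c_e|W_e\le1/(\gamma^2b)=\sigma^2$, we have $|u|\le\sigma/4\le1$ and $u^2\le4\theta^2\sigma^2|c_e|W_e=|c_e|W_e/16$. If $e$ is good then $m_e\le2$, and the inequality $\exp(u)\le1+u+u^2$ gives
\[
\tfrac12\ln Z_e(\tau_e)\le\theta c_em_e+\frac{|c_e|}{16}\le\theta c_e+\Big(\theta\delta_{i-1}+\frac1{16}\Big)|c_e|.
\]
Suppose that all arcs of $\In(y)$ are good and that $\sum_ec_e(W_e-1)>(\delta_{i-1}+\sigma)/\eta$. As $Z_e(\tau_y)=\exp(2\theta c_eW_e)$, we get
\[
\ln M(\tau_y)\ge\theta\sum_ec_e(W_e-1)-\frac{\theta\delta_{i-1}+1/16}{\eta}>\frac{\theta\sigma-1/16}{\eta}=\frac1{16\eta}.
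\]
By Markov's inequality, this has probability at most $\exp(-1/(16\eta))=\xi/2$.
\end{proof}

\begin{lemma}\label{lem:induct}
Let $x$ be a node of level $i$. Then $x$ is safe with probability at least $1-(3b)^i\xi$, and each fixed arc $e$ with tail $x$ is good with probability at least $1-(3b)^i\xi$.
\end{lemma}

\begin{proof}
We use induction on $i$. If $i=0$, then $\In(x)=\varnothing$, so $x$ is safe. Also,~\eqref{eq:count} gives $g_0=p/b$, so $m_e(z)=1$ for all $z$.

Let $i\ge1$. By induction, all arcs of $\In(x)$ are good except with probability $b(3b)^{i-1}\xi$. For each color, apply Lemma~\ref{lem:conc} at $x$ to the constant test $c_f=1/b$. For the second assertion, apply it also to the test that Lemma~\ref{lem:linear} assigns to $e$. Except with probability $b(3b)^{i-1}\xi+2b\xi\le(3b)^i\xi$, all of these sums have absolute value at most $(\delta_{i-1}+\sigma)/\eta\le\delta_i\le\eta/2$.

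In that case, the constant test gives $\frac1b\sum_fW_f(z)\le(1-\eta)+\eta/2$ for all $z$, so $x$ is safe. Lemma~\ref{lem:linear} then gives
\[
|m_e(z)-1|\le\frac{\delta_{i-1}+\sigma+1/b}{\eta}\le\frac{3\delta_{i-1}}\eta=\delta_i
\]
for all $z$, so $e$ is good.
\end{proof}

Lemmas~\ref{lem:safe} and~\ref{lem:induct} give the probability bound of Theorem~\ref{thm:warmup}. Each pool operation takes $O(1)$ expected amortized time (Appendix~\ref{app:ds}), and $H$ loses half of its edges in each round. So the time per arc is $O(R)=O(\eta^{-2}\log b)$, which completes the proof of the theorem.

\section{A Partial Coloring Algorithm (for Fixed Degree Bound)}\label{sec:pages}

We now allow arbitrary updates, but assume a known bound $d$ on the maximum degree. For the rest of the paper, fix an integer constant $\kappa\ge3$, and let
\[
a=6+3/\kappa.
\]
We assume that $d$ is larger than a suitable constant depending on $\kappa$. In this section, $o(1)$ refers to $d\to\infty$.

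\subsection{Algorithm Description}

We use the parameters
\begin{gather*}
\lambda=\lceil\log d\rceil,\qquad q=\lambda^\kappa,\qquad\eta=\frac1{q\lambda},\qquad\gamma=\frac{d^{-1/a}}{\lambda^3},\\
L=\lceil\log_q(1/\gamma)\rceil+1,\qquad D=\lceil\gamma d/\lambda\rceil,\qquad D'=\lfloor(1-\eta)D\rfloor.
\end{gather*}
Note that $\gamma\le\eta$ and $L=O(\lambda/\log\lambda)$. In particular, $L\le\lambda$. The algorithm has three stages, and no stage depends on the random choices of a later one.

\medskip
\noindent\textbf{Stage 1: Parts, Directions and Levels.}
Each vertex draws a uniform string in $\{0,1\}^\lambda$. An inserted edge is \emph{rejected} if its endpoints have the same string. Otherwise, its \emph{part} is a uniformly random coordinate in which the two strings differ. The edges of part $j$ form a bipartite graph, whose \emph{left} and \emph{right} sides are given by the $j$-th bit. (Random bipartitions were used for edge coloring by Karloff and Shmoys~\cite{KS}.)

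The edge also draws a uniform direction, and a \emph{level} that equals $i\in[L]$ with probability $\rho_i=q^{-i}/\sum_{l=1}^Lq^{-l}$. Define
\[
d_i=\frac{\rho_id}{2\lambda}+D\quad\text{for }i\in[L],\qquad d_0=0,\qquad d_{L+1}=d_L.
\]
Then $d_i\le qd_{i+1}$ for all $i\in[L]$, and $d_L\le2D$ because $\rho_L\le q^{1-L}\le\gamma$. We also reject the edge if accepting it would give a vertex more than $d_i$ incoming, or more than $d_i$ outgoing, accepted edges of level $i$ in this part. A rejected edge stays uncolored until it is deleted.

Stages 2 and 3 run separately on the accepted edges of each part, with disjoint palettes. We describe them for one part.

\medskip
\noindent\textbf{Stage 2: Pages.}
For each vertex $v$ and each $0\le i\le L$, the pair $(v,i)$ has $k_i=\lceil(d_i+d_{i+1})/D\rceil$ \emph{main pages}. If $i\ge1$, it also has a \emph{buffer}, which consists of one \emph{buffer page} of each rank $0,\dots,\lambda$. All these pages have level $i$ and start empty. Every vertex has the same total number $k$ of pages. Since $\sum_{i=0}^L(d_i+d_{i+1})=d/\lambda+2LD+d_L$, we have
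\begin{equation}\label{eq:k}
d/\lambda\le kD\le d/\lambda+O(\lambda^2D),\qquad\text{and so }k=\Theta(1/\gamma).
\end{equation}

An edge $(u,v)$ of level $i$ is attached to two pages. It is an outgoing edge of a main page of $(u,i-1)$, called its \emph{tail page}. It is an incoming edge of a main or buffer page of $(v,i)$, called its \emph{head page}. To delete an edge, we detach it from both pages. To insert an edge, we call Algorithm~\ref{alg:place}. When an edge becomes an incoming edge of a new page, it leaves its old head page and keeps its tail page.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An edge $e=(u,v)$ of level $i$ that is attached to no page}
Attach $e$ to a main page of $(u,i-1)$ that has fewer than $D$ edges\label{ln:tail}\;
Find the least $r$ such that the buffer pages of $(v,i)$ of ranks $0,\dots,r$ have fewer than $2^r$ edges in total\;
Replace the page of rank $r$ by a new page, whose incoming edges are these edges and $e$\label{ln:merge}\;
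\If{the buffer of $(v,i)$ has $D'$ edges}{
 Let $y$ be a main page of $(v,i)$ with the fewest incoming edges\;
 Let $I$ and $O$ be the sets of incoming and outgoing edges of $y$\;
 Detach the edges of $I$ from $y$, and the edges of $O$ from both of their pages\;
 Replace $y$ by a new page, whose incoming edges are the $D'$ edges of the buffer\;
 Replace the buffer page of rank $\lambda$ by a new page, whose incoming edges are $I$\;
 Call \textsc{Place}$(f)$ for each $f\in O$\;
}
\caption{\textsc{Place}$(e)$}\label{alg:place}
\end{algorithm}

We call an execution of the conditional block a \emph{flush}. The buffer follows the logarithmic method of Bentley and Saxe~\cite{BS}, and flushes resemble segment cleaning in log-structured storage~\cite{RO}. Stage 2 makes no random choices.

The \emph{page graph} has one node for each page. It has one arc for each edge that is attached to two pages, from the tail page to the head page. When a new page is built, we first remove the old arcs of its incoming edges. The page then arrives with a new arc for each of these edges.

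\medskip
\noindent\textbf{Stage 3: Cells.}
Number the pages of each vertex by $\mathbb Z_k$, where a new page inherits the number of the page that it replaces. Each vertex draws an independent uniform \emph{shift} in $\mathbb Z_k$. The \emph{label} of a page is its number plus the shift of its vertex. Every arc joins a page of a left vertex and a page of a right vertex. Its \emph{cell} is the pair in $\mathbb Z_k^2$ formed by their labels, in this order. (Pairs of endpoint labels also underlie Kuhn's defective edge coloring~\cite{Kuhn}.)

Let $b=\lceil(1+3\gamma)D/k\rceil$. Consider an arc just after it is created, and count all current arcs of the page graph in its cell. The arc is \emph{dropped} if more than $(1-\gamma)b$ of them are incident on its tail page, or more than $(1-\eta)b$ are incident on its head page. Each cell has its own $b$ colors, and runs an independent copy of the warmup algorithm on its arcs that are not dropped. An edge gets the color of its current arc. It is uncolored if that arc is dropped or uncolored.

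The rest of this section proves the following.

\begin{theorem}\label{thm:partial}
In a dynamic simple graph of maximum degree at most $d$, this algorithm maintains a partial coloring with at most $d+d^{1-1/a}$ colors. After any fixed update, each fixed edge is uncolored with probability at most $d^{-1/a}$. The expected amortized update time is $O(\log^{3\kappa+4}d)$, with no preprocessing.
\end{theorem}

\subsection{Analysis of the Partial Coloring Algorithm}

Define the \emph{gain} of a flush as $g=D'-|I|$. This is the amount by which the flush shrinks the buffer.

\begin{lemma}\label{lem:flush}
Every flush has $g\ge D/(2q)$ and $|O|\le(1+4/\lambda)g$. Moreover, \textsc{Place} is well defined, every page is built with at most $D'$ edges, and no page ever has more than $D$ edges.
\end{lemma}

\begin{proof}
In Line~\ref{ln:tail}, the main pages of $(u,i-1)$ have at most $d_{i-1}+d_i-1<k_{i-1}D$ edges in total, so one of them has room. This is the only way in which an existing page gains an edge.

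In a flush at level $i$, averaging gives
\[
|I|\le\frac{d_i}{k_i}\le\frac{d_i}{d_i+d_{i+1}}\,D\le\frac q{q+1}\,D.
\]
Since $D'\ge(1-2\eta)D$, we get $g\ge D/(q+1)-2\eta D\ge D/(2q)>0$. Hence every buffer has fewer than $D'\le2^\lambda$ edges at the start of each call. So the rank $r$ exists, and the bounds on page sizes follow. Finally,
\[
|O|\le D-|I|\le g+2\eta D\le(1+4q\eta)g=(1+4/\lambda)g.
\]
Recursive calls are made on edges of level $i+1$, so the recursion ends.
\end{proof}

\begin{lemma}\label{lem:arcs}
During $T$ updates, there are $O(\lambda T)$ calls to \textsc{Place}, and $O(q\lambda T)$ arcs are created.
\end{lemma}

\begin{proof}
Let $T_i$ be the number of insertions of level $i$, and let $N_i$ be the number of calls on edges of level $i$. Each such call adds one edge to a buffer of level $i$, and detaching an edge never enlarges a buffer. So the gains of the flushes at level $i$ sum to at most $N_i$. By Lemma~\ref{lem:flush},
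\[
N_1\le T_1\qquad\text{and}\qquad N_{i+1}\le T_{i+1}+(1+4/\lambda)N_i.
\]
As $L\le\lambda$, this gives $N_i\le\exp(4)\,T$ for every $i$. The total number of calls is thus $N=O(\lambda T)$.

A flush creates at most $2D\le4qg$ arcs, not counting recursive calls. So flushes create $O(qN)$ arcs. Line~\ref{ln:merge} creates at most $2^r$ arcs. If $r\ge1$, then by the minimality of $r$, at least $2^{r-1}$ buffered edges move to a higher rank. Give each buffered edge the potential $\lambda$ minus its rank. A call adds at most $\lambda$ to the total potential for the edge $e$, and a flush adds nothing. Hence Line~\ref{ln:merge} creates $O(\lambda N)$ arcs in total. Since $\lambda\le q$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:palette}
The algorithm maintains a proper partial coloring with at most $d+d^{1-1/a}$ colors.
\end{lemma}

\begin{proof}
The current pages of a vertex have distinct labels, and a replaced page has no edges. So two edges at a vertex $v$ that lie in the same part and the same cell are attached to the same page of $v$. The warmup algorithm never gives them the same color. By~\eqref{eq:k}, the number of colors over all parts is
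\[
\lambda k^2b\le(1+3\gamma)\lambda kD+\lambda k^2=d+O(\gamma\lambda^2d)\le d+d^{1-1/a}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:uncolored}
After any fixed update, each fixed edge $e$ is uncolored with probability at most $d^{-1/a}$.
\end{lemma}

\begin{proof}
We expose the randomness in three rounds.

\emph{Rejection.} The endpoints of $e$ have the same string with probability $2^{-\lambda}\le1/d$. Let $v$ be an endpoint of $e$, and consider the edges at $v$ just after $e$ is inserted. They lead to distinct neighbors, so their parts, directions and levels are independent given the string of $v$. The number of them with a given part, a given direction and level $i$ has mean at most $d_i-D$. By~\eqref{eq:chernoff}, it exceeds $d_i$ with probability at most $\exp(-D^2/(12d))$, and $D^2/d\ge\sqrt d$. There are $O(\lambda L)$ such counts, so $e$ is rejected with probability at most $2/d$.

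\emph{Dropping.} Fix an outcome of Stage 1 in which $e$ is accepted. This determines the whole evolution of the page graph, including the current arc of $e$. Consider either page $x$ of this arc, just after the arc is created, and fix the shift of the vertex of $x$. As the graph is simple, the arcs at $x$ lead to pages of distinct vertices. Their cells are therefore independent and uniform among $k$ possibilities.

The tail page has at most $D$ arcs, and $(1-\gamma)b\ge(1+\gamma)D/k$. The head page has at most $(1-\eta)D$ arcs, and $(1-\eta)b\ge(1+\gamma)(1-\eta)D/k$. By~\eqref{eq:chernoff} and a union bound, the arc is dropped with probability at most $2k\exp(-\gamma^2D/(6k))$. This is at most $1/d$, because $\gamma^2D/k=d^{1-4/a-o(1)}$.

\emph{Failure.} Now fix the shifts as well. By the dropping rule, the operations in each cell form a schedule in the sense of Definition~\ref{def:schedule}. Here the tails in an arrival are distinct because they are pages of distinct vertices. This schedule does not depend on the random choices of the warmup algorithm.

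It remains to check~\eqref{eq:cond}. We have $b=d^{1-2/a-o(1)}$, so $\sigma=d^{2/a-1/2+o(1)}$. Also, $1/\eta=q^{1+1/\kappa}$, $q^L\le q^2/\gamma$ and $3^L=d^{o(1)}$. Therefore
\[
(3/\eta)^L\sigma\le d^{(1+1/\kappa)/a+2/a-1/2+o(1)}=d^{-1/(2\kappa a)+o(1)}\le\eta/2.
\]
So Theorem~\ref{thm:warmup} applies. Since $(3b)^L=\exp(O(\lambda^2))$ and $1/\eta\ge\lambda^4$, the head of the arc fails with probability at most $2b^{-2}\le1/d$.

The three probabilities sum to at most $4/d\le d^{-1/a}$.
\end{proof}

Each arc costs $O(\eta^{-2}\log b)=O(\lambda^{2\kappa+3})$ expected time in the warmup algorithm, and this dominates the bookkeeping (Appendix~\ref{app:ds}). By Lemma~\ref{lem:arcs}, the expected amortized update time is $O(\lambda^{3\kappa+4})$. Together with Lemmas~\ref{lem:palette} and~\ref{lem:uncolored}, this proves Theorem~\ref{thm:partial}.

\section{The Dynamic Algorithm}\label{sec:full}

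We now color all edges and remove the need for a degree bound.

\subsection{Algorithm Description}

Fix integer \emph{widths} $w_1,w_2,\dots$ with $w_j\le w_{j+1}\le2w_j$, where $w_1$ is at least a large constant and $w_n\le\poly(n)$. Define
\[
S_K=\sum_{j\le K}w_j,\qquad
\hat w_j=\lceil w_j+w_j^{2/3}\rceil,\qquad
Q_K=\sum_{j\le K}\lceil w_j^{1-1/a}\rceil+w_K\lceil\log n\rceil.
\]

\noindent\textbf{Informal Description.}
Each edge joins a random class, so that a vertex has at most $w_j$ edges of class $j$ in expectation. Each class is colored by Theorem~\ref{thm:partial}, and the edges left over are colored from a reserve. When only the first $K$ classes are in use, $S_K$ is close to $\Delta_t$ and we waste $O(Q_K)$ colors.

\medskip
\noindent\textbf{Formal Description.}
The algorithm has five components.

\begin{enumerate}
\item \emph{Indices.} Each vertex $v$ has an index $K(v)$, initially $1$. Just before an insertion would raise its degree above $S_{K(v)}$, we increase $K(v)$ by one. If $K(v)=K\ge2$ and a deletion leaves $\deg(v)\le S_{K-1}-w_{K-1}/2$, we decrease $K(v)$ by one. For an edge $e=uv$, let $K(e)=\max\{K(u),K(v)\}$. We split each update into at most three \emph{steps}: the insertion or deletion itself, and the index changes.

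\item \emph{Classes.} A new edge $e$ joins class $j\in[K(e)]$ with probability $w_j/S_{K(e)}$. When $K(e)$ rises to $K$, the edge moves to class $K$ with probability $w_K/S_K$. When $K(e)$ falls below the class of $e$, the edge draws its class again as if it were new. All these choices are independent. This is a weighted form of jump consistent hashing~\cite{LV}.

\item \emph{Coloring the classes.} A vertex is \emph{overfull} in class $j$ if it currently has more than $\hat w_j$ edges of that class. An edge is \emph{blocked} if one of its endpoints is overfull in its class. For each $j$, we run an independent copy $\mathcal A_j$ of the algorithm of Theorem~\ref{thm:partial}, with $d=\hat w_j$ and its own palette, on the unblocked edges of class $j$. After each step we pass the changes to these copies, deletions first.

\item \emph{The reserve.} Let $G'$ consist of the blocked edges and the edges left uncolored by the copies $\mathcal A_j$. We color $G'$ with \emph{reserve colors} $1,2,\dots$, using a local invariant in the style of~\cite{BCHN}: the reserve color of $uv$ is at most $3\max\{\deg_{G'}(u),\deg_{G'}(v)\}$. To color an edge, we sample from this range until we find a color that is free at both endpoints. When $\deg_{G'}(u)$ decreases, we recolor the edges at $u$ with reserve colors $3\deg_{G'}(u)+1,\dots,3\deg_{G'}(u)+3$. No other edge at $u$ can violate the invariant.

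\item \emph{Numbering the colors.} Let $C$ be a large integer constant. We list the palette of $\mathcal A_1$, then the reserve colors up to $CQ_1$, then the palette of $\mathcal A_2$, then the remaining reserve colors up to $CQ_2$, and so on. The output color of an edge is the position of its color in this list.
\end{enumerate}

\begin{theorem}\label{thm:full}
This algorithm always maintains a proper coloring of all edges. At any fixed time $t$, let $K=\max_vK(v)$. Then $S_K\le\Delta_t+2w_K$, and w.h.p.\ all colors are at most $\Delta_t+O(Q_K)$. The expected amortized update time is $\tilde O(1)$. If all widths equal $w$, it is $O(\log^{3\kappa+4}w)$.
\end{theorem}

\subsection{Analysis of the Dynamic Algorithm}

The palettes are disjoint, so the coloring is proper. The indices are determined by the update sequence, and $\deg(v)\le S_{K(v)}$ holds after every step. After every update, we also have $\deg(v)\ge S_{K(v)}-2w_{K(v)}$. This gives $S_K\le\Delta_t+2w_K$.

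\begin{lemma}\label{lem:classes}
After any fixed step, each vertex $v$ has at most $w_j$ edges of class $j$ in expectation. It is overfull in class $j$ with probability at most $\exp(-w_j^{1/3}/3)$, even given all the class choices of any one edge.
\end{lemma}

\begin{proof}
By induction on the steps, an edge $e$ is in class $j\le K(e)$ with probability $w_j/S_{K(e)}$. Indeed, for $j<K$, a rise to $K$ and a fall from $K$ are covered by the identities
\[
\frac{w_j}{S_{K-1}}\Big(1-\frac{w_K}{S_K}\Big)=\frac{w_j}{S_K}
\qquad\text{and}\qquad
\frac{w_j}{S_K}+\frac{w_K}{S_K}\cdot\frac{w_j}{S_{K-1}}=\frac{w_j}{S_{K-1}}.
\]
Every edge $e$ at $v$ has $S_{K(e)}\ge\deg(v)$, which gives the first claim. If $v$ is overfull, then at least $\hat w_j$ of its edges other than the given one are in class $j$. Different edges choose their classes independently, so~\eqref{eq:chernoff} with $\delta=w_j^{-1/3}$ gives the second claim.
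\end{proof}

\begin{lemma}\label{lem:reserve}
At any fixed time, w.h.p.\ the maximum degree of $G'$ is $O(Q_K)$, where $K=\max_vK(v)$. The implied constant does not depend on $C$.
\end{lemma}

\begin{proof}
Fix a vertex $v$. For $j\le K$, let $Y_j$ be the number of edges of class $j$ at $v$. Let $X_j$ count those that are blocked, and let $U_j$ count those that are left uncolored by $\mathcal A_j$.

By Lemma~\ref{lem:classes}, $\Pr[X_j>0]\le\E X_j\le2w_j\exp(-w_j^{1/3}/3)\le w_j^{-2}$. Since $Y_j$ is a sum of independent indicators with mean at most $w_j$, we have $\E\exp(2Y_j/w_j)=O(1)$. As $X_j\le Y_j$, the Cauchy--Schwarz inequality gives
\[
\E\exp(X_j/w_j)\le1+\sqrt{\Pr[X_j>0]\cdot\E\exp(2Y_j/w_j)}\le\exp(O(1/w_j)).
\]
By Jensen's inequality and $w_j\le w_K$, it follows that $\E\exp(X_j/w_K)\le\exp(O(1/w_K))$. Each $X_j$ is a nondecreasing function of the set of edges in class $j$. Proposition~\ref{prop:na} therefore gives $\E\exp(\sum_jX_j/w_K)\le\exp(O(K/w_K))$. By Markov's inequality, $\sum_jX_j=O(K+w_K\log n)=O(Q_K)$ w.h.p.

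Now fix all class choices. This fixes the update sequence of every $\mathcal A_j$, so the $U_j$ are independent. We have $U_j\le\hat w_K$, and $\E U_j\le\hat w_j^{1-1/a}$ by Theorem~\ref{thm:partial}. Applying~\eqref{eq:chernoff} to $\sum_jU_j/\hat w_K$ shows that $\sum_jU_j=O(Q_K)$ w.h.p. A union bound over $v$ finishes the proof.
\end{proof}

If $C$ is large enough, Lemma~\ref{lem:reserve} shows that w.h.p.\ no reserve color above $CQ_K$ is in use. The classes above $K$ are empty. So all output colors are at most
\[
\sum_{j\le K}\big(\hat w_j+\hat w_j^{1-1/a}\big)+CQ_K=S_K+O(Q_K)\le\Delta_t+O(Q_K).
\]
The next lemma completes the proof of Theorem~\ref{thm:full}.

\begin{lemma}
The algorithm has the update time stated in Theorem~\ref{thm:full}.
\end{lemma}

\begin{proof}
When $K(v)$ rises to $K$, we sample each edge at $v$ with probability $w_K/S_K$, and move the sampled edges whose index has risen. When $K(v)$ falls from $K$, we scan the edges of class $K$ at $v$. In both cases we touch at most $w_K$ edges in expectation. By the choice of thresholds, and since consecutive widths differ by a factor of at most $2$, there have been $\Omega(w_K)$ updates at $v$ since its previous index change, or since the start. So there are $O(1)$ class changes per update, amortized and in expectation. Here we count insertions and deletions as class changes too.

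A vertex $v$ can become or cease to be overfull in class $j$ only in a step where some edge $e$ at $v$ enters or leaves that class. In that case we scan the edges of class $j$ at $v$. Apart from the edges that changed class in this step, there are at most $\hat w_j$ of them. Given the choices of $e$, Lemma~\ref{lem:classes} shows that $v$ is overfull before or after the step with probability at most $2\exp(-w_j^{1/3}/3)=O(1/\hat w_j)$. So blocking and unblocking add $O(1)$ expected work per class change.

The copies $\mathcal A_j$ thus receive $O(T)$ updates in expectation during $T$ updates of $G$. Their inputs do not depend on their own random choices, so Theorem~\ref{thm:partial} bounds their running time. The number of updates to $G'$ is bounded by the work counted so far. Each of them colors $O(1)$ edges, and each trial succeeds with probability at least $1/3$.

Finally, drawing a class or computing an output color takes $O(1)$ time if the widths are equal. Otherwise it takes $O(\log n)$ time by binary search.
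\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Take $\kappa=3$, so that $a=7$. Let all widths be $w=\lceil(C'/\epsilon)^7\rceil$ for a large constant $C'$. Since $Kw\le\Delta_t+2w$, we have $Q_K=O(w^{-1/7}\Delta_t+w\log n)$. By Theorem~\ref{thm:full}, w.h.p.\ all colors are at most $(1+\epsilon)\Delta_t+O(\epsilon^{-7}\log n)$. The expected amortized update time is $O(\log^{13}w)=O(\log^{13}(1/\epsilon))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\mu<1/7$, we can choose $\kappa$ so that $\zeta=1-\mu(a+1)$ is positive. Set
\[
w_j=\lceil(j+\log n)^a\rceil,\qquad J=\lceil(\log n)^{1/\zeta}\rceil,\qquad B=\sum_{j\le J}\hat w_j=\tilde O(1).
\]
We make one change to handle small degrees. Let $G_0$ consist of the unblocked edges of classes $1,\dots,J$. Its maximum degree is at most $B$. In place of $\mathcal A_1,\dots,\mathcal A_J$, we color all of $G_0$ by Proposition~\ref{prop:chr} with $\epsilon=1/B$. This takes $\tilde O(1)$ time per update, and uses only the first $\Delta(G_0)+1$ colors of a palette of size $B+1$. We put this palette at the front of the list of colors. It is no larger than the $J$ palettes that it replaces taken together, and no edge of $G_0$ is left uncolored. So the proof of Theorem~\ref{thm:full} still applies, and the expected amortized update time is $\tilde O(1)$.

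Fix a time $t$, and let $K=\max_vK(v)$. Suppose first that $K\le J$. Since $w_j\ge\log^6n$, Lemma~\ref{lem:classes} shows that w.h.p.\ no edge is blocked. Then $G=G_0$, and all colors are at most $\Delta_t+1$.

Now suppose that $K>J$. Then $\log n\le K^\zeta\le K$. Hence $w_K=O(K^a)$ and $\Delta_t\ge S_K-2w_K=\Omega(K^{a+1})$. It follows that
\[
Q_K=O(K^a\log n)=O(K^{a+\zeta})=O\big(K^{(a+1)(1-\mu)}\big)=O(\Delta_t^{1-\mu}).
\]
By Theorem~\ref{thm:full}, w.h.p.\ all colors are at most $\Delta_t+O(\Delta_t^{1-\mu})$.
\end{proof}

\appendix

\section{Data Structures}\label{app:ds}

Strings, shifts, pages, cells, pools and the copies $\mathcal A_j$ are created when they are first used, and are found through hash tables. In particular, a page has no record in a cell until it has an arc there. This does not affect the warmup algorithm, since a node that arrives without arcs just has a full pool. All bounds below are expected and amortized.

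\medskip
\noindent\textbf{Pools.}
A pool $P$ is stored as a permutation of $[b]$ whose first $|P|$ entries form $P$, together with the inverse permutation. Both start as the identity, and we store only the modified entries. Creating a full pool, inserting a color, deleting a color and drawing a uniform color each take $O(1)$ time. The multigraph $H$ in Algorithm~\ref{alg:arrive} is built only on the colors that were drawn.

\medskip
\noindent\textbf{Pages.}
Each page keeps doubly linked lists of its incoming and outgoing edges, their lengths, and its number of arcs in each cell. Each pair $(v,i)$ keeps a list of its created main pages that are not full, and a count of those not yet created. So Line~\ref{ln:tail} of Algorithm~\ref{alg:place} takes $O(1)$ time. Finding the rank $r$ takes $O(\lambda)$ time. A flush finds $y$ by scanning $k_i\le D$ pages, and we charge this to the $D'$ arcs of the new main page. The bookkeeping thus takes $O(\lambda)$ time per call and $O(1)$ time per arc. Stage 1 takes $O(\lambda)$ time per update.

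\medskip
\noindent\textbf{Classes and the Reserve.}
Each vertex keeps its incident edges in an array. By jumping ahead geometrically distributed distances, we can sample each entry independently with a given probability, in time proportional to one plus the size of the sample. Each vertex also keeps a list of its edges in each class, and a hash table from reserve colors to its edges in $G'$.

\section{Multigraphs}\label{app:multi}

The following simple observation, for which we claim no novelty, shows that Theorems~\ref{thm:main} and~\ref{thm:eps} do not extend to multigraphs.

\begin{proposition}
Let $\Delta$ be even and let $1\le c\le\Delta/20$. Any algorithm that maintains a $(\Delta+c)$-edge coloring of a dynamic bipartite multigraph of maximum degree $\Delta$ needs $\Omega(\Delta/c)$ amortized recolorings per update, even on $O(\Delta/c)$ vertices.
\end{proposition}

\begin{proof}
A \emph{bundle} is a set of $\Delta/2$ parallel edges. Consider a path of bundles with color sets $C_1,C_2,\dots$. Both $C_i$ and $C_{i+2}$ avoid $C_{i+1}$, so $|C_i\setminus C_{i+2}|\le c$. Hence $|C_i\cap C_{i+2s}|\ge\Delta/2-cs$ and $|C_i\cap C_{i+2s+1}|\le cs$.

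Take two disjoint paths of $\ell=\lfloor\Delta/(20c)\rfloor$ bundles each. Join their first vertices alternately by one bundle and by a path of two bundles. Each switch takes $3\Delta/2$ updates. For every $s\le\ell$, the $s$-th bundles of the two paths share at least $9\Delta/20$ colors in the first configuration, and at most $\Delta/20$ in the second. So every switch recolors $\Omega(\ell\Delta)$ edges.
\end{proof}

\end{document}
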